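\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pt}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{{\mathsf A}[#1]}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[Collapse for vector and quantum Zakharov systems]{Langmuir Collapse for the\\
Vector and Quantum Zakharov Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a collapse criterion for the vector and electrostatic Zakharov
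systems in three dimensions, with no symmetry or weighted assumption. If the
Hamiltonian is below $-\frac9{64}\lambda^2$ times the mass, where $\lambda$ is
the ion sound speed, then the solution blows up in finite or infinite time.
Below an explicit mass, a negative Hamiltonian is enough. For the quantum
Zakharov system, the first condition drives every three dimensional solution
to the quantum length scale. Finally, we show that the quantum terms prevent
finite time blow-up if and only if the dimension is at most five.
\end{abstract}

\maketitle

\section{\bf Introduction}

We study the formation of singularities for the Zakharov system
\begin{equation}\label{Z}
\left\{
\begin{array}{l}
\medskip
i\pt_tE+\Delta E-\ep^2\Delta^2E-(\alpha-1)\nabla\times\nabla\times E=nE,\\
\medskip
\pt_tn+\lambda\nabla\cdot v=0,\\
\pt_tv+\lambda\nabla(n-\ep^2\Delta n+|E|^2)=0,
\end{array}\right.
\end{equation}
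where $x\in\R^d$, $d\ge3$ and $\lambda>0$. The unknown $E$ is the envelope of
the electric field, the real function $n$ is the fluctuation of the ion
density, and the real gradient field $v$ is the ion velocity. Two choices of
the parameters are of interest.

In the {\it vector system} we have $d=3$, $\ep=0$, $\alpha\ge1$, and $E$ takes
values in $\C^3$. This is Zakharov's model of Langmuir waves \cite{Z}. In a
plasma $\alpha$ is large, and we include the {\it electrostatic} limit
$\alpha=\infty$. There $E$ is a gradient, all terms containing $\nabla\times E$
are omitted, and the first equation reads
\begin{equation}\label{ES}
i\pt_tE+\Delta E=\nabla\Delta^{-1}\nabla\cdot(nE).
\end{equation}
The case $\alpha=1$ contains the classical scalar system, which is a
simplified model.

In the {\it quantum system} we have $\ep>0$, $\alpha=1$, and $E$ takes values
in $\C$. It goes back to Garcia-Haas-Oliveira-Goedert \cite{GHOG} and
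Haas-Shukla \cite{HS}.

For both systems we put
\begin{gather*}
\rho=|E|^2,\quad a=|\nabla E|^2+(\alpha-1)|\nabla\times E|^2,\quad
b=\ep^2|\nabla^2E|^2,\quad g=\ep^2|\nabla n|^2,\\
e_+=a+b+\tfrac12(n^2+g+|v|^2),
\end{gather*}
where $\nabla^2E$ is the Hessian. The mass and the Hamiltonian
\[
M=\int\rho\,dx,\qquad H=\int(e_++n\rho)\,dx
\]
are conserved. Zakharov \cite{Z} predicted that, for $\ep=0$, a wave packet
with $H<0$ collapses.

We first recall what is known about this prediction for the classical scalar
system. Merle \cite{M} proved that a radial solution with $H<0$ blows up in
finite or infinite time in two and three dimensions. Guo-Nakanishi-Wang
\cite{GNW} extended the three dimensional result to radial solutions below the
ground state, and Liu \cite{L} recently showed that the blow-up in Merle's
theorem occurs in finite time. Particular blow-up solutions were constructed by
Glangetas-Merle \cite{GM} in two dimensions and by Yin \cite{Y} in three.

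Much less is known for the vector system. Its local theory and the numerical
evidence for collapse are described in \cite{SS}. The survey of
Cher-Czubak-Sulem \cite[Remark 2.2]{CCS} poses the problem of extending
Merle's theorem to non-radial solutions, and further to the vector system. We
know of no collapse criterion without symmetry for $\alpha>1$.

For the quantum system, the absence of collapse in dimensions up to three was
established by Simpson-Sulem-Sulem \cite{SSS} and Guo-Zhang-Guo \cite{GZG}.
Fang-Lin-Segata \cite{FLS} obtained bounds that are uniform in $\lambda$ and
used them to justify the limit $\lambda\to\infty$. Fang-Nakanishi \cite{FN}
proved local well-posedness in $L^2$ for $d\le8$ and global existence for
$d\le5$. These results leave two questions: how far a solution concentrates
before it is stopped, and whether it is stopped at all when $d\ge6$.

The aim of this paper is to treat these questions and the problem of
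\cite{CCS}. We call a solution on an interval $I$ {\it regular} if
$E,n,v\in C(I;H^s)$ for every $s$. We write $[0,T^*)$ for its maximal forward
interval of existence, and
\[
\cE(t)=\int(\rho+e_+)\,dx
\]
for the square of its energy norm. Let $Q$ be the positive radial solution of
$\Delta Q-Q+Q^3=0$ in $H^1(\R^3)$. We can now state the results.

\begin{thm}[Case $d=3$, $\ep=0$]\label{main1}
Let $\lambda>0$ and $1\le\alpha\le\infty$. Assume one of the following:
\begin{itemize}
\item[(i)] $H<-\frac9{64}\lambda^2M$;
\item[(ii)] $H<0$ and $\lambda M\le\sqrt3\,\|Q\|_{L^2}^2$;
\item[(iii)] $H<0$ and $\alpha\le7/3$.
\end{itemize}
Then every regular solution of the vector system with mass $M$ and Hamiltonian
$H$ satisfies
\begin{equation}\label{collapse}
T^*<\infty\qquad\text{or}\qquad\limsup_{t\to\infty}\cE(t)=\infty.
\end{equation}
More precisely, for every $K$ there is $T$ such that no such solution
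satisfies $\cE\le K$ throughout an interval of length $T$.
\end{thm}

\begin{thm}[Case $d=3$, $\ep>0$]\label{main2}
Let $\lambda,M,h>0$. There is $c_0>0$, independent of $\ep$, such that every
regular solution of the quantum system with mass $M$ and
$H\le-\frac9{64}\lambda^2M-h$ satisfies
\[
\liminf_{T\to\infty}\frac1T\int_0^T\Big(\ep^2\|\Delta E\|_{L^2}^2
+\ep^2\|\nabla n\|_{L^2}^2-c_0\|\nabla E\|_{L^2}^2\Big)dt\ge c_0.
\]
\end{thm}

\begin{thm}[Case $d\ge6$, $\ep>0$]\label{main3}
Let $\lambda>0$ and consider the quantum system.

\noindent (i) Every radial regular solution with $H<0$ has $T^*<\infty$.

\noindent (ii) If $d\le9$ and $H<-\lambda^2M/(4(d-2)(d-4))$, then the
conclusions of Theorem \ref{main1} hold, without any symmetry.
\end{thm}

\begin{rem}
Take $v(0)=0$ and $n(0)=-(1-\ep^2\Delta)^{-1}|E(0)|^2$. If any nonzero $E(0)$ is
multiplied by a large constant, then $H/M\to-\infty$, so the hypotheses are
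met by wave packets of every shape. Theorem \ref{main2} shows that the global
$H^2\times H^1$ bound for $(E,n)$ in \cite{GZG,FLS} is at least of order
$\ep^{-1}$ for such data. Theorem \ref{main3} and Proposition \ref{well} below
show that all regular solutions of the quantum system are global if and only
if $d\le5$.
\end{rem}

\begin{rem}
Theorem \ref{main1} falls short of the full prediction in two respects. Like
Merle's theorem, it does not exclude the second alternative in
\eqref{collapse}. Also, when both $\alpha>7/3$ and
$\lambda M>\sqrt3\|Q\|_{L^2}^2$, the range $-\frac9{64}\lambda^2M\le H<0$
remains open. We do not claim that the constants are sharp.
\end{rem}

We now describe the proofs. A localized structure with velocity $c$ and
momentum $P$ contributes a term $c\cdot P$ to the virial identity. For the
nonlinear Schr\"odinger equation this term is removed by a Galilean
transformation; see Holmer-Roudenko \cite{HR}. The Zakharov system has no such
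symmetry. Candy-Nakanishi \cite{CN} dealt with the term in their proof of
scattering for the scalar system in four dimensions. They exclude subsonic
precompact solutions by a virial argument, and supersonic ones because the
positive source $|E|^2$ would radiate sound. We take this division of the
problem from them.

Their argument uses a precompact solution, a space-time estimate stated for
$d\ge4$, and the proportionality of the mass current and the Schr\"odinger
momentum, which fails for $\alpha>1$ and for $\ep>0$. Instead, we average over
all space-time translates of a bounded solution and obtain a stationary
measure on a space of localized profiles. This is the Krylov-Bogolyubov
construction combined with a Palm measure; a related compactification appears
in Mukherjee-Varadhan \cite{MV}. The profiles record only the densities in the
local conservation laws, so that no well-posedness or stability theory is
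needed. The ergodic theorem gives almost every profile a velocity.
Stationarity also compensates for the non-integrable decay $t^{-1}$ of sound
waves in three dimensions, and allows us to prove that this velocity is at
most $\lambda$.

For Theorem \ref{main3} (i) we use the shrinking radii of Liu \cite{L}. The new
difficulty is that the quantum terms produce localization errors which the
conserved quantities do not control, and that $d=6$ leaves no room to absorb
them. We handle them with an a priori bound for $n$ in a negative Sobolev
space.

The paper is organized as follows. Section 2 contains the local identities and
the construction of the profiles. In Section 3 we prove Theorems \ref{main1},
\ref{main2} and \ref{main3}, assuming two lemmas on the profiles. These lemmas
are proved in Section 4.

We write $A\lesssim B$ for $A\le CB$. Repeated indices are summed, and the dot
product is bilinear.

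\section{\bf Preliminaries}

For a regular solution we write $v=\nabla\phi$ with
$\|\phi\|_{L^{2d/(d-2)}}\lesssim\|v\|_{L^2}$. Then
$\pt_t\phi=-\lambda(n-\ep^2\Delta n+\rho)$. We begin with the solvability of
the quantum system. The global part is known from \cite{GZG,FN}; we include a
short proof in our class of solutions.

\begin{prop}\label{well}
Let $\ep>0$. For data in $\bigcap_sH^s$ the quantum system has a unique maximal
regular solution, and
\begin{equation}\label{low}
\|n(t)\|_{H^{-d}}\lesssim1+t,\qquad0\le t<T^*.
\end{equation}
If $d\le5$, then $T^*=\infty$ and $\cE$ is bounded.
\end{prop}

\noindent{\bf Proof of Proposition \ref{well}.}
Let $\Lambda=|\nabla|(1-\ep^2\Delta)^{-1/2}$, which is a bounded multiplier.
The function $\cN=n+i\Lambda\phi$ satisfies
\[
i\pt_t\cN=\lambda|\nabla|(1-\ep^2\Delta)^{1/2}\cN+\lambda\Lambda\rho .
\]
Hence the contraction principle applies to $(E,\cN)$ in $H^s\times H^s$ for
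$s>d/2$, and the solution stays regular while $E$ and $\cN$ are bounded in
$L^\infty$. Duhamel's formula and $\|\rho\|_{H^{-d}}\lesssim M$ give \eqref{low}.

Let $d\le5$. Since the mass is conserved,
\[
\int|n|\rho\,dx\le\|n\|_{L^{10/3}}\|E\|_{L^{20/7}}^2
\lesssim\|n\|_{H^1}\|E\|_{H^2}^{3/4}\lesssim\cE^{7/8}.
\]
Thus $\cE$ is bounded, and so are $\|E\|_{L^{10}}$ and $\|nE\|_{L^2}$. It
follows that $\|E\|_{H^4}\lesssim1+\|\pt_tE\|_{L^2}$, and
\[
\frac d{dt}\|\pt_tE\|_{L^2}\le\|\pt_tn\|_{L^{5/2}}\|E\|_{L^{10}}\lesssim\|\cN\|_{H^3},
\]
\[
\frac d{dt}\|\cN\|_{H^3}\lesssim\|E\|_{L^{10}}\|E\|_{W^{3,5/2}}\lesssim\|E\|_{H^4}.
\]
Gronwall's lemma and $H^3\subset L^\infty$ give $T^*=\infty$. \qed

\vskip2mm
Next we derive the local identities. For the classical scalar system,
\eqref{mom} is the local form of Merle's virial identity \cite{M}, and
\eqref{equi} is the local form of the correction used in \cite{GNW,CN}. Put
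\[
J_i=\im(\overline E\cdot\pt_iE),\qquad p=J+\lambda^{-1}nv,\qquad
q=|v|^2-n^2-g-n\rho .
\]

\begin{lem}\label{local}
Every regular solution of the vector or the quantum system satisfies
\begin{align}
\pt_t\rho+\nabla\cdot j&=\sum_{|\gamma|=2}\pt^\gamma S^0_\gamma,\label{mass}\\
\pt_tp_i+\pt_l\Pi_{il}&=\sum_{|\gamma|=2,3}\pt^\gamma S^i_\gamma,\label{mom}\\
\lambda^{-1}\pt_t(n\phi)+\nabla\cdot(\phi v)&=q+\tfrac12\ep^2\Delta(n^2).\label{equi}
\end{align}
The $L^1_x$ norms of $j,\Pi,S$ are bounded in terms of $\cE(t)$, and
\begin{equation}\label{trace}
\tr\Pi=2a+4b+d\,n\rho+\frac d2n^2+\frac{d+2}2g-\frac{d-2}2|v|^2 .
\end{equation}
If $\alpha<\infty$ and ${\bf e}_l$ denotes the standard basis, then
\begin{equation}\label{Pi}
\begin{split}
\Pi_{il}={}&2\re(\pt_l\overline E\cdot\pt_iE)
+2(\alpha-1)\re\big((\nabla\times\overline E)\cdot({\bf e}_l\times\pt_iE)\big)\\
&+4\ep^2\re(\pt_l\nabla\overline E\cdot\pt_i\nabla E)
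+v_iv_l+\ep^2\pt_in\,\pt_ln\\
&+\delta_{il}\big(n\rho+\tfrac12(n^2+g-|v|^2)\big),
\end{split}
\end{equation}
and for $1\le i\le d$,
\begin{equation}\label{S}
|S^i_\gamma|\lesssim
\begin{cases}
|E||\nabla E|+\ep^2|\nabla E||\nabla^2E|+\ep^2|n||\nabla n|,&|\gamma|=2,\\
\ep^2|E||\nabla^2E|,&|\gamma|=3.
\end{cases}
\end{equation}
If in addition $\ep=0$, then
\begin{equation}\label{j}
j=2J+2(\alpha-1)\im\big(\overline E\times(\nabla\times E)\big).
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{local}.}
The identity \eqref{equi} follows from the equations for $n$ and $\phi$.

Let $\alpha<\infty$. Then $i\pt_tE=\sum_LL^*LE+nE$, where $L$ runs over
$\nabla$, $\sqrt{\alpha-1}\,\nabla\times$ and $\ep\nabla^2$. For a real test
function $f$ we have
\[
\frac d{dt}\int f\rho=2\sum_L\im\int\overline{[L,f]E}\cdot LE,
\]
which gives \eqref{mass} and \eqref{j}. For a real test vector field $X$, the
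operator $D_X=X\cdot\nabla+\frac12\nabla\cdot X$ is antisymmetric. Therefore
\[
\frac d{dt}\int X\cdot J=2\im\int\pt_t\overline E\cdot D_XE
=2\sum_L\re\int\overline{LE}\cdot[L,D_X]E-\int\rho X\cdot\nabla n .
\]
Since $v$ is a gradient, integration by parts gives
\begin{align*}
\lambda^{-1}\frac d{dt}\int nX\cdot v
={}&\int\pt_lX_i(v_iv_l+\ep^2\pt_in\,\pt_ln)
+\frac12\int(\nabla\cdot X)(n^2+g-|v|^2)\\
&+\ep^2\int n\nabla n\cdot\nabla(\nabla\cdot X)+\int\rho\,\nabla\cdot(nX).
\end{align*}
Add the two identities and use
$[\pt_l,D_X]=\pt_lX_i\,\pt_i+\frac12\pt_l(\nabla\cdot X)$. The terms with one
derivative on $X$ form $\int\pt_lX_i\,\Pi_{il}$, with $\Pi$ as in \eqref{Pi}.
The others obey \eqref{S}. Taking the trace gives \eqref{trace}.

Let $\alpha=\infty$. Write $E=\nabla\psi$, and write the right side of
\eqref{ES} as $nE-Z$. Then $\nabla\cdot Z=0$, so
$\overline Z\cdot E=\nabla\cdot(\overline Z\psi)$. Compared with $\alpha=1$, the
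current $j$ acquires the term $2\im(\overline\psi Z)$. Since
$X\cdot\nabla E_l=\pt_l(X\cdot E)-\pt_lX_i\,E_i$, the momentum identity acquires
\begin{align*}
-2\re\int\overline Z\cdot D_XE
={}&\int\pt_lX_i\,\re\Big(2\overline Z_lE_i-\frac23\delta_{il}\overline Z\cdot E\Big)\\
&+\frac13\int\nabla(\nabla\cdot X)\cdot\re(\overline Z\psi).
\end{align*}
The addition to $\Pi$ is trace free. All new terms are bounded in $L^1$, because
$\|\psi\|_{L^6}\lesssim\|E\|_{L^2}$ and
$\|Z\|_{L^{6/5}\cap L^{4/3}}\lesssim\|n\|_{L^2}\|E\|_{H^1}$. \qed

\vskip2mm
The following interpolation inequality is used only for Theorem \ref{main3} (i).

\begin{lem}\label{interp}
Let $N=4d+5$, $0\le w\le1$ and $|\nabla w|\le R^{-1}$. For $f\in H^1(\R^d)$ and
$0<\kappa\le\frac14\min(R,1)$,
\[
\int w^{N-4}|f|^2dx\le C_d\Big(\kappa^2\int w^N|\nabla f|^2dx
+\kappa^{-2d}\|f\|_{H^{-d}}^2\Big).
\]
\end{lem}

\noindent{\bf Proof of Lemma \ref{interp}.}
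For $i\ge0$ let $A_i=\{2^{-i-1}<w\le2^{-i}\}$ and $\ell=\kappa4^{-i}$. On the
$\ell$-neighborhood $A_i'$ of $A_i$ we have $2^{-i-2}\le w\le2^{-i+1}$, so the
sets $A_i'$ have bounded overlap. Comparing $f$ with its mollification at scale
$\ell$, we get
\[
\int_{A_i}|f|^2\lesssim\ell^2\int_{A_i'}|\nabla f|^2+\ell^{-2d}\|f\|_{H^{-d}}^2 .
\]
Multiply by $2^{-i(N-4)}$ and sum over $i$, using $N-4>4d$. \qed

\vskip2mm
We now construct the profiles. Fix the vector system, or the quantum system
with $d\le9$, and assume the following.
\begin{quote}
{\bf (B)} We are given regular solutions on intervals $[0,T_k]$, with
$T_k\to\infty$. All of them have mass $M>0$ and Hamiltonian $H$, and satisfy
$\cE\le K$.
\end{quote}
Constants may depend on $K$ and on the parameters of the system. Let $\cF_1$ be
the list of densities
\[
\rho,\ j,\ J,\ nv,\ \Pi,\ S,\ a,\ b,\ g,\ n^2,\ |v|^2,\ n\rho ,
\]
which are bounded in $L^\infty_tL^r_x$ with $r=1$. Let $\cF$ consist of $\cF_1$,
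of $n,v$, for which $r=2$, and of $n\phi,\phi v$, for which $r=d/(d-1)$. The
identities \eqref{mass}--\eqref{equi} and the last two equations of \eqref{Z}
are linear equations with constant coefficients for the members of $\cF$. We
call them the {\it balance laws}. After passing to a subsequence, the averages
\[
\Av f=\lim_{k\to\infty}\frac1{T_k}\int_0^{T_k}\!\!\int f_k\,dx\,dt
\]
exist for all $f\in\cF_1$, where $f_k$ is the density $f$ of the $k$-th solution.

A {\it profile} is a family $U=(f_U)_{f\in\cF}$ of smooth functions on
$\R^{1+d}$. We extend $f\mapsto f_U$ by linearity. Nonlinear relations are not
retained; for instance, $(n^2)_U$ need not equal $(n_U)^2$. We put
$\tau_{t,y}U=U(t+\cdot,y+\cdot)$.

\begin{prop}\label{prof}
Assume {\rm(B)}. Along a subsequence, there are a set $\Sigma$ of profiles, a
measure $\nu$ on $\Sigma$, and paths $\xi=\xi_U:\R\to\R^d$ with the following
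properties.

\noindent (a) Each derivative of $f_U$ is bounded in
$L^\infty_t(L^r_x\cap L^\infty_x)$, uniformly in $U\in\Sigma$. Every $U\in\Sigma$
satisfies the balance laws, and every homogeneous linear inequality with
constant coefficients that holds pointwise among the densities. The integrals
$m=\int\rho_U\,dx>0$ and $P=\int p_U\,dx$ do not depend on $t$.

\noindent (b) We have $\xi(0)=0$ and $|\xi(t)-\xi(t')|\le C|t-t'|/m$. The maps
$\theta_tU=\tau_{t,\xi(t)}U$ form a group of $\nu$-preserving transformations of
$\Sigma$. The invariant sets $\Sigma_\delta=\{m\ge\delta\}$, $\delta>0$, have
finite measure. The velocity
\[
c(U)=\lim_{t\to\pm\infty}\xi(t)/t
\]
exists for $\nu$-almost every $U$ and is invariant under $\theta_t$.

\noindent (c) For $f\in\cF_1$ the integral
$\av f=\int_\Sigma\int f_U(0,x)\,dx\,d\nu$ converges absolutely. Moreover,
\begin{equation}\label{compare}
\av f\le\Av f\quad\text{if } f\ge0,\qquad\av{n\rho}=\Av{n\rho}.
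\end{equation}
\end{prop}

The last identity says that the profiles carry all of the interaction energy.

\vskip2mm
\noindent{\bf Proof of Proposition \ref{prof}.}
\underline{Step 1: an invariant measure.}
Let $\eta(t,x)=\eta_0(t)\eta_1(x)$, where $\eta_0,\eta_1\ge0$ are smooth, have
integral one and are supported in the unit ball, and $\eta_0>0$ on $(-1,1)$.
Extend $f_k$ by zero outside $[0,T_k]$ and put $U_k=(f_k*\eta)_{f\in\cF}$. Let
$\Omega_0$ be the closure of all translates of all $U_k$ under locally uniform
convergence. The bounds and inequalities in (a) hold on $\Omega_0$, by Young's
inequality and Fatou's lemma. In particular $\Omega_0$ is compact and
metrizable, and convergence in it implies locally uniform convergence of all
derivatives.

The set $\Omega_+=\{U\in\Omega_0:\rho_U\not\equiv0\}$ is open, hence locally
compact. Define translation invariant measures on it by
\[
\int G\,d\mu_k=\frac1{T_k}\int_{\R^{1+d}}G(\tau_zU_k)\,dz .
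\]
We have $\mu_k\{\rho_U(z)>\delta\}\le M/\delta$, and every compact subset of
$\Omega_+$ is covered by finitely many sets of this form. So a subsequence
converges vaguely to a translation invariant Radon measure $\mu$, and
\begin{equation}\label{lsc}
\int G\,d\mu\le\liminf_{k\to\infty}\int G\,d\mu_k
\quad\text{for every continuous } G\ge0 .
\end{equation}

Let $G(U)$ be the squared modulus of the error in one of the balance laws at the
origin. For $U_k$ this error is bounded in $L^\infty_tL^2_x$, and it vanishes
unless $|t|\le1$ or $|t-T_k|\le1$. Hence $\int G\,d\mu_k\lesssim T_k^{-1}$, and
$G=0$ $\mu$-almost everywhere. Applying this to a countable dense set of
translates, we see that $\mu$ is carried by the invariant set
$\Omega\subset\Omega_+$ on which the balance laws hold everywhere. On $\Omega$,
testing \eqref{mass} and \eqref{mom} with cutoffs of radius $R\to\infty$ shows
that $m$ and $P$ are constant.

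\vskip1mm\noindent\underline{Step 2: the interaction energy.}
For the $k$-th solution put
\[
\varrho(t,x)=\int\eta_1(x-y)\rho(t,y)\,dy,\qquad
\cE_x(t)=\int_{|y-x|<1}(\rho+e_+)\,dy .
\]
The H\"older and Sobolev inequalities on the unit ball give
\[
\eta_1*(|n|\rho)\le\varrho^{1/8}\big(\eta_1*(|n|^{8/7}\rho)\big)^{7/8}
\lesssim\varrho^{1/8}\cE_x^{11/8}\lesssim\varrho^{1/8}\cE_x .
\]
Here we use $n\in L^2$ and $E\in L^6$ when $\ep=0$. When $\ep>0$ we use
$n\in L^{18/7}$ and $E\in L^{18/5}$, which is allowed for $d\le9$.

By \eqref{mass}, the nonnegative function $\varrho$ is uniformly Lipschitz in
$t$. Hence, if $1\le t\le T_k-1$ and $\rho_{U_k}(t,x)\le\delta$, then
$\varrho(s,x)\le\omega(\delta)$ for $|s-t|\le1$, where $\omega(\delta)\to0$ as
$\delta\to0$. Since $\int\cE_x\,dx\lesssim K$, we obtain
\begin{equation}\label{dust}
\int_{\{\rho_U(0)\le\delta\}}|(n\rho)_U(0)|\,d\mu_k
\lesssim\omega(\delta)^{1/8}+T_k^{-1}.
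\end{equation}
Let $0\le G_\delta\le1$ be a continuous function of $\rho_U(0)$ which equals $0$
for $\rho_U(0)\le\delta/2$ and $1$ for $\rho_U(0)\ge\delta$. Then
$G_\delta\,(n\rho)_U(0)$ has compact support in $\Omega_+$, so its integrals
converge. The integrals of $(1-G_\delta)|(n\rho)_U(0)|$ are small for $\mu_k$ by
\eqref{dust}, and for $\mu$ by \eqref{lsc}. Letting $k\to\infty$ and then
$\delta\to0$, we get
\begin{equation}\label{int}
\int(n\rho)_U(0)\,d\mu=\Av{n\rho}.
\end{equation}

\vskip1mm\noindent\underline{Step 3: the center.}
The center of mass of a profile need not exist, so we use a trimmed mean. Fix a
smooth function $\Theta$ on $[0,1]$ which equals $0$ near $0$ and $1$ near $1$.
For $U\in\Omega$ put
\[
F_i(t,s)=\frac1m\int_{x_i<s}\rho_U(t,x)\,dx,\qquad
\xi_i(t)=\int_\R\big({\bf1}_{s>0}-\Theta(F_i(t,s))\big)\,ds .
\]
The last integrand has compact support. The path $\xi$ is a Borel function of
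$U$, and
\begin{equation}\label{equiv}
\xi_{\tau_{t,y}U}(s)=\xi_U(t+s)-y .
\end{equation}
By \eqref{mass}, $\pt_t\rho_U$ is the divergence of a field that is bounded in
$L^\infty_tL^1_x$. Test this equation with $\int_{x_i}^\infty f(s)\,ds$, where
$f\in C_c^\infty(\R)$ and $|f|\le1$. This gives
$\|F_i(t)-F_i(t')\|_{L^1}\le C|t-t'|/m$, and hence the Lipschitz bound for $\xi$.

\vskip1mm\noindent\underline{Step 4: the measure $\nu$.}
Let $\Sigma=\{U\in\Omega:\xi_U(0)=0\}$. By \eqref{equiv}, the map
$(U,y)\mapsto\tau_{0,y}U$ identifies $\Sigma\times\R^d$ with $\Omega$. Put
$\nu(B)=\mu(B\times[0,1]^d)$. Tonelli's theorem and the invariance of $\mu$ under
spatial translations give
\begin{equation}\label{palm}
\int_\Omega G\,d\mu=\int_\Sigma\int_{\R^d}G(\tau_{0,y}U)\,dy\,d\nu,\qquad G\ge0 .
\end{equation}
Thus $\av f=\int f_U(0)\,d\mu$, and (c) follows from \eqref{lsc} and \eqref{int}.
In particular $\int m\,d\nu\le M$, so $\nu(\Sigma_\delta)<\infty$.

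In these coordinates $\tau_{t,0}$ is the map
$(U,y)\mapsto(\theta_tU,y-\xi(t))$. It preserves $\mu$, so $\theta_t$ preserves
$\nu$ by \eqref{palm}. Finally, $\xi_U(N)=\sum_{i=0}^{N-1}\xi_{\theta_iU}(1)$ for
positive integers $N$, and similarly for negative $N$. Apply Birkhoff's theorem
to $\theta_1$ and $\theta_{-1}$ on $\Sigma_\delta$. Together with the Lipschitz
bound, it shows that $\xi(t)/t$ has the same limit at $\pm\infty$ almost
everywhere. The limit is invariant by \eqref{equiv}. \qed

\section{\bf Proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}}

The results without symmetry rest on two properties of the profiles in
Proposition \ref{prof}. We allow the velocity $c=c(U)$ to appear inside the
brackets $\av\cdot$.

\begin{lem}\label{sub}
Assume {\rm(B)}. Then $|c|\le\lambda$ for $\nu$-almost every profile.
\end{lem}

\begin{lem}\label{vir}
Assume {\rm(B)}. Then
\[
\av{\tr\Pi}=\av{c\cdot p},\qquad\av q=0,\qquad\av{c\cdot j}=\av{|c|^2\rho}.
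\]
\end{lem}

We postpone their proofs to Section 4.

\vskip2mm
\noindent{\bf Proof of Theorem \ref{main1}.}
We first derive an inequality from (B) for $d=3$ and any $\ep\ge0$. By
\eqref{trace},
\[
\tr\Pi+\tfrac13q=2a+4b+\tfrac83n\rho+\tfrac76n^2+\tfrac{13}6g-\tfrac16|v|^2 .
\]
For $|c|\le\lambda$ we have $-\lambda^{-1}c\cdot nv\le\frac16n^2+\frac32|v|^2$.
Hence, pointwise,
\[
c\cdot J+\big(\tr\Pi+\tfrac13q-c\cdot p\big)
\le2a+4b+\tfrac{13}6g+\tfrac43(n^2+|v|^2)+\tfrac83n\rho .
\]
By Proposition \ref{prof} (a) and Lemma \ref{sub}, almost every profile
satisfies this inequality with $c=c(U)$. Apply $\av\cdot$. The term in
parentheses drops out by Lemma \ref{vir}. On the right side, \eqref{compare}
allows us to replace $\av\cdot$ by $\Av\cdot$. Since $\Av{e_++n\rho}=H$, we
obtain
\begin{equation}\label{key}
\tfrac23\Av a+\av{c\cdot J}\le\tfrac83H+\tfrac43\Av b+\tfrac56\Av g .
\end{equation}
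In the same way, $|c\cdot J|\le\sigma a+\lambda^2\rho/(4\sigma)$ gives
\begin{equation}\label{cJ}
|\av{c\cdot J}|\le\sigma\Av a+\frac{\lambda^2M}{4\sigma}\qquad\text{for all }\sigma>0 .
\end{equation}

Now let $\ep=0$, so that $b=g=0$. If the last assertion of the theorem fails,
then (B) holds for some $K$. We derive a contradiction in each case.

\vskip1mm\noindent\underline{Case (i).}
Taking $\sigma=2/3$ in \eqref{cJ}, we get $\frac83H\ge-\frac38\lambda^2M$ from
\eqref{key}. This contradicts (i).

\vskip1mm\noindent\underline{Case (ii).}
Optimizing \eqref{cJ} in $\sigma$ and using $H<0$, we get
$\frac23\Av a<\lambda(M\Av a)^{1/2}$. Thus $M\Av a<\frac94\lambda^2M^2$. On the
other hand, the sharp Gagliardo-Nirenberg inequality \cite{W}, applied to $|E|$,
reads
\[
\int\rho^2\le\frac4{3\sqrt3\,\|Q\|_{L^2}^2}M^{1/2}\|\nabla E\|_{L^2}^3 .
\]
Since $0>H\ge\|\nabla E\|_{L^2}^2-\frac12\int\rho^2$, we have
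$M\|\nabla E\|_{L^2}^2>\frac{27}4\|Q\|_{L^2}^4$ at all times. Hence
$\lambda^2M^2>3\|Q\|_{L^2}^4$, which contradicts (ii).

\vskip1mm\noindent\underline{Case (iii).}
By \eqref{j},
\[
c\cdot J\ge\tfrac12c\cdot j-(\alpha-1)|c||E||\nabla\times E|
\ge\tfrac12\big(c\cdot j-|c|^2\rho\big)-\tfrac12(\alpha-1)a .
\]
Lemma \ref{vir} gives $\av{c\cdot J}\ge-\frac12(\alpha-1)\Av a\ge-\frac23\Av a$.
Then \eqref{key} gives $H\ge0$, which contradicts (iii).

\vskip1mm
This proves the last assertion of the theorem, and \eqref{collapse} follows
from it. \qed

\vskip2mm
\noindent{\bf Proof of Theorem \ref{main2}.}
Choose $\sigma<2/3$ so that $\lambda^2M/(4\sigma)\le\frac38\lambda^2M+h$, and put
$c_0=\frac34\min(\frac23-\sigma,h)$. The solution is global and bounded by
Proposition \ref{well}. So (B) holds for its restrictions to $[0,T_k]$, for any
sequence $T_k\to\infty$. We take a sequence that realizes the lower limit. By
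\eqref{key} and \eqref{cJ},
\[
\tfrac43\Av{b+g}\ge\big(\tfrac23-\sigma\big)\Av a-\tfrac83H-\frac{\lambda^2M}{4\sigma}
\ge\big(\tfrac23-\sigma\big)\Av a+h .
\]
Since $\int b\,dx=\ep^2\|\Delta E\|_{L^2}^2$, the theorem follows. \qed

\vskip2mm
\noindent{\bf Proof of Theorem \ref{main3}.}
Both parts use the following consequence of \eqref{trace}:
\begin{equation}\label{high}
\tr\Pi+2q=(d-2)(e_++n\rho)-(d-4)a-(d-6)b-n^2-(d-4)|v|^2 .
\end{equation}

\vskip1mm\noindent\underline{Part (ii).}
Suppose that (B) holds. For $d\ge6$ and $|c|\le\lambda$, \eqref{high} and
$|n||v|\le n^2+|v|^2$ give
\[
c\cdot J+(\tr\Pi+2q-c\cdot p)\le2a+(d-2)(e_+-a)+(d-2)n\rho .
\]
As in the proof of \eqref{key}, we deduce
$(d-4)\Av a+\av{c\cdot J}\le(d-2)H$. The bound \eqref{cJ} holds in every
dimension. With $\sigma=d-4$ it gives $(d-2)H\ge-\lambda^2M/(4(d-4))$, contrary
to the hypothesis.

\vskip1mm\noindent\underline{Part (i).}
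Suppose that $T^*=\infty$. Constants may depend on the parameters and the data,
but not on $t$ or $R$. Let $N=4d+5$. Choose a smooth nondecreasing function
$w_1$ which vanishes on $[0,1]$, equals $1$ for large arguments, and satisfies
$sw_1'(s)\le1/(4N)$. This is possible because $\int_1^\infty ds/s$ diverges.
With $r=|x|$ and $R>0$, put
\[
w=w_1(r/R),\qquad\chi=1-w^N,\qquad X=x\chi .
\]
Then $\chi$ is supported in $r\lesssim R$, and
\begin{equation}\label{cut}
\begin{gathered}
-\tfrac14\le r\pt_r\chi\le0,\qquad|\nabla w|\le R^{-1},\\
|\nabla\chi|+|\nabla^2X|\lesssim R^{-1}w^{N-2},\qquad
|\nabla^3X|\lesssim R^{-2}w^{N-3}.
\end{gathered}
\end{equation}
Define
\begin{gather*}
Y_R=-\int X\cdot p\,dx-2\lambda^{-1}\int\chi\,n\phi\,dx,\\
D=\int(a+n^2+|v|^2)\,dx,\qquad G=\int w^N(b+g)\,dx .
\end{gather*}
Hardy's inequality $\|\phi/r\|_{L^2}\le\frac2{d-2}\|v\|_{L^2}$ gives
\begin{equation}\label{Ybd}
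R^{-1}|Y_R|+|\pt_RY_R|\le C_1(1+D).
\end{equation}
By \eqref{mom} and \eqref{equi},
\begin{equation}\label{dY}
-\pt_tY_R=\int\chi(\tr\Pi+2q)+\int r\pt_r\chi\,\Pi_{rr}
+2\int\phi v\cdot\nabla\chi+{\mathcal R},
\end{equation}
where $\Pi_{rr}=\Pi_{il}x_ix_l/r^2$, and ${\mathcal R}$ collects the terms coming
from $S^i_\gamma$ and $\Delta(n^2)$.

We estimate the four terms. By \eqref{high} and $d\ge6$, the first one is at most
\[
(d-2)H-D-G+(d-2)\int_{r\ge R}|n|\rho .
\]
Since $v$ is radial, \eqref{Pi} shows that $\Pi_{rr}\ge n\rho$. So the second
term is at most $\frac14\int_{r\ge R}|n|\rho$. The radial inequality of Strauss
\cite{St}, $r^{d-1}\rho\lesssim\|E\|_{L^2}\|\nabla E\|_{L^2}$, gives
\[
d\int_{r\ge R}|n|\rho\le CR^{(1-d)/2}D^{3/4}\le\tfrac18D+CR^{2-2d}.
\]
The third term is at most $\frac14D$, by \eqref{cut} and Hardy's inequality. By
\eqref{S}, \eqref{cut} and Young's inequality,
\[
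|{\mathcal R}|\le\tfrac18D+\tfrac12G+C(R^{-2}+R^{-4})
+CR^{-2}\int w^{N-4}(|\nabla E|^2+n^2).
\]
Inserting these bounds in \eqref{dY}, we obtain
\begin{equation}\label{dY2}
\begin{split}
\pt_tY_R\ge{}&|H|+\tfrac12(D+G)-C(R^{-2}+R^{2-2d})\\
&-CR^{-2}\int w^{N-4}(|\nabla E|^2+n^2).
\end{split}
\end{equation}

First fix $R=R_0$ large. The last integral in \eqref{dY2} is at most $D$. Thus,
by \eqref{Ybd},
\[
\pt_tY_{R_0}\ge\tfrac12|H|+\tfrac14D\ge c_1(1+|Y_{R_0}|)
\]
for some $c_1>0$. Hence $Y_{R_0}(t)$ tends to $+\infty$ at least exponentially.

Next let $0<R\le R_0$. Apply Lemma \ref{interp} to $f=(\nabla E,n)$, with
$\kappa$ a small multiple of $R$. We have $|\nabla f|^2=\ep^{-2}(b+g)$, and
$\|f\|_{H^{-d}}\lesssim1+t$ by \eqref{low}. So the last term in \eqref{dY2} is
bounded in absolute value by $\frac12G+C(1+t)^2R^{-\beta}$, where $\beta=2d+2$.
Therefore
\[
\pt_tY_R\ge\tfrac12(1+D)-C(1+t)^2R^{-\beta},\qquad0<R\le R_0 .
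\]
Let $\delta=1/(2\beta C_1)$, $t_0\ge0$ and $R(t)=R_0-\delta(t-t_0)$. By
\eqref{Ybd},
\[
\frac d{dt}\big(R^\beta Y_R\big)
=R^\beta\Big(\pt_tY_R-\delta\pt_RY_R-\frac{\beta\delta}RY_R\Big)\ge-C(1+t)^2 .
\]
The solution is regular at the time $t_0+R_0/\delta$, so $R^\beta Y_R\to0$ there,
again by \eqref{Ybd}. Integration gives $Y_{R_0}(t_0)\lesssim(1+t_0)^2$ for all
$t_0\ge0$. This contradicts the exponential growth, and so $T^*<\infty$. \qed

\section{\bf Estimates for the profiles}

It remains to prove Lemmas \ref{sub} and \ref{vir}. In this section we drop the
subscript $U$, so that $\rho$, $n$, $p$ and the other densities denote components
of a profile. We repeatedly use the invariance of $\nu$ in the following form.
If $B\subset\Sigma$ is invariant, $f\in\cF_1$ and $F$ is bounded, then
\begin{equation}\label{stat}
\int_B\int F(x-\xi(t))f(t,x)\,dx\,d\nu=\int_B\int F(x)f(0,x)\,dx\,d\nu .
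\end{equation}

\vskip2mm
\noindent{\bf Proof of Lemma \ref{sub}.}
Fix $0<\delta<\lambda/2$ and consider the invariant set of finite measure
\[
B=\{U\in\Sigma_\delta:|c|\ge\lambda+2\delta\}.
\]
It suffices to prove that $\nu(B)=0$. We show that $\rho$ is orthogonal to a
family of free sound waves, and then let their wavelength tend to infinity.

\vskip1mm\noindent\underline{Step 1: the test waves.}
Let $\gamma\in C_c^\infty(\R^d\setminus\{0\})$ be radial, nonnegative and nonzero.
For $1\le L\le\infty$ put
\[
W_L(s,y)=\int\cos\Big(\lambda s|\zeta|\sqrt{1+\ep^2|\zeta|^2/L^2}\Big)
e^{iy\cdot\zeta}\gamma(\zeta)\,d\zeta .
\]
For finite $L$, the real function $w_L(t,x)=L^{-1}W_L(t/L,x/L)$ solves
$\lambda^{-2}\pt_t^2w=\Delta w-\ep^2\Delta^2w$. Let
$\Gamma=\{(s,y):\big||y|-\lambda|s|\big|\le\delta|s|\}$. Uniformly for large $L$,
\begin{equation}\label{decay}
|W_L|\lesssim(1+|s|)^{-1}\ \text{ on }\Gamma,\qquad
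|W_L|\lesssim(1+|s|)^{-2}\ \text{ outside }\Gamma .
\end{equation}
Indeed, on $\Gamma$ we have $|y|\ge\lambda|s|/2$, and the Fourier transform of
the measure on the unit sphere is $O((1+|y|)^{-1})$ because $d\ge3$. Outside
$\Gamma$, the two phases have gradients of size at least $\delta|s|/2$ and higher
derivatives of size $O(|s|)$, so we may integrate by parts twice. Also
$W_L\to W_\infty$ locally uniformly. From now on $L$ is a large integer.

\vskip1mm\noindent\underline{Step 2: the region near the sound cone.}
The first bound in \eqref{decay} is not integrable in time, and we use
stationarity instead. Since $\xi$ is uniformly Lipschitz on $B$, there is
$C_2>\delta$ with $|x-\xi(t)|\le C_2|t|$ for $(t,x)\in\Gamma$. By \eqref{stat} and
Tonelli's theorem,
\[
\int_B\int_\R\int_{\delta|t|/2\le|x-\xi(t)|\le C_2|t|}\rho\,dx\,\frac{dt}{|t|}\,d\nu
=2\log\frac{2C_2}\delta\int_Bm\,d\nu<\infty .
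\]
For $U\in B$ and large $|t|$ we have $|\xi(t)|\ge(\lambda+\frac32\delta)|t|$, and
hence $|x-\xi(t)|\ge\delta|t|/2$ on $\Gamma$. So, for almost every $U\in B$, the
function $\rho/|t|$ is integrable on $\Gamma\cap\{|t|\ge1\}$. Together with
\eqref{decay}, this shows that $\rho w_L\in L^1(\R^{1+d})$ and that
\begin{equation}\label{cone}
\iint_{\Gamma\cap\{|t|\ge L\}}\rho|w_L|\,dx\,dt
\lesssim\iint_{\Gamma\cap\{|t|\ge L\}}\frac\rho{|t|}\,dx\,dt\to0
\quad\text{as }L\to\infty .
\end{equation}

\vskip1mm\noindent\underline{Step 3: absence of radiation.}
Fix $L$ and let $z=\Delta^{-1}w_L$. The balance laws give
$\lambda^{-2}\pt_t^2n=\Delta n-\ep^2\Delta^2n+\Delta\rho$. Therefore
\[
\int\rho w_L\,dx=\frac{d\Xi}{dt},\qquad
\Xi(t)=\lambda^{-2}\int(z\,\pt_tn-n\,\pt_tz)\,dx .
\]
The functions $z$ and $\pt_tz$ are bounded in $L^2_x$. By the argument of Step 1,
they are $O((1+|t|)^{-1})$ in $L^\infty_x$. Splitting the integral at
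$|x-\xi(t)|=R$, we get
\[
|\Xi(t)|\le C_L\Big(\frac{R^{d/2}}{1+|t|}+h_R(\theta_tU)\Big),\qquad
h_R(U)=\|(n,\pt_tn)(0)\|_{L^2(|x|>R)} .
\]
The functions $h_R$ are uniformly bounded and tend to zero as $R\to\infty$. Since
$\nu$ is invariant, $\int_B|\Xi(t)|\,d\nu\to0$ as $t\to\pm\infty$. On the other
hand, $\Xi(t)-\Xi(-t)\to\iint\rho w_L$ almost everywhere on $B$, by Step 2. Hence
\begin{equation}\label{norad}
\iint_{\R^{1+d}}\rho w_L\,dx\,dt=0\qquad\text{for almost every }U\in B .
\end{equation}

\vskip1mm\noindent\underline{Step 4: the limit $L\to\infty$.}
Let $O$ be the complement of $\Gamma\cap\{|s|\ge1\}$, and put
\[
I_L=\int_\R\int({\bf1}_OW_L)(s,x/L)\,\rho(Ls,x)\,dx\,ds .
\]
By \eqref{cone} and \eqref{norad}, $I_L\to0$ almost everywhere on $B$.

We compute the limit in a second way. Fix $s\ne0$ and $\kappa>0$. We have
$\xi(Ls)/L\to cs$ on $B$. By \eqref{stat},
\[
\int_B\int_{|x-\xi(Ls)|>\kappa L}\rho(Ls,x)\,dx\,d\nu
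=\int_B\int_{|x|>\kappa L}\rho(0,x)\,dx\,d\nu\to0 .
\]
The point $(s,cs)$ lies in the open set $O$. So the inner integral in $I_L$
converges to $mW_\infty(s,cs)$ in $L^1(B,\nu)$. By \eqref{decay}, it is bounded
by $C(1+|s|)^{-2}$. Dominated convergence gives
$I_L\to m\int W_\infty(s,cs)\,ds$ in $L^1(B,\nu)$. Thus
\begin{equation}\label{zero}
\int_\R W_\infty(s,cs)\,ds=0\qquad\text{for almost every }U\in B .
\end{equation}

If $|c|>\lambda$, then $\Phi(\zeta)=c\cdot\zeta-\lambda|\zeta|$ has no critical
point. So the image of $\gamma\,d\zeta$ under $\Phi$ has a smooth and compactly
supported density. Since $\gamma$ is even,
$W_\infty(s,cs)=\int\cos(s\Phi)\gamma\,d\zeta$. Fourier inversion and the coarea
formula give
\[
\int_\R W_\infty(s,cs)\,ds
=2\pi\int_{c\cdot\zeta=\lambda|\zeta|}\frac\gamma{|\nabla\Phi|}\,dS>0,
\]
because this cone meets every sphere centered at the origin. In view of
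\eqref{zero}, we conclude that $\nu(B)=0$. \qed

\vskip2mm
\noindent{\bf Proof of Lemma \ref{vir}.}
Let $\chi\in C_c^\infty(\R^d)$ equal $1$ on the unit ball, and put
$\chi_R=\chi(\cdot/R)$ and $X_R=x\chi_R$. Then $\nabla X_R$ is uniformly bounded
and converges pointwise to the identity matrix as $R\to\infty$. The higher
derivatives of $X_R$ are $O(R^{-1})$. Fix $\delta,T>0$.

The function $Z(U)=\int X_R\cdot p(0,x)\,dx$ is bounded on $\Sigma_\delta$. By
\eqref{mom},
\[
Z(\theta_TU)-Z(U)=\int_0^T\!\!\int(\pt_lX_{R,i})(x-\xi(t))
\big(\Pi_{il}-\dot\xi_l\,p_i\big)\,dx\,dt+O(T/R).
\]
The integral of the left side over $\Sigma_\delta$ vanishes. We let $R\to\infty$
by dominated convergence. Using \eqref{stat} and the conservation of $P$, we get
\[
\int_{\Sigma_\delta}\int\tr\Pi(0,x)\,dx\,d\nu
=\int_{\Sigma_\delta}P\cdot\frac{\xi(T)}T\,d\nu .
\]
Let $T\to\infty$, using the Lipschitz bound for $\xi$. Then let $\delta\to0$,
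using Lemma \ref{sub} and Proposition \ref{prof} (c). This proves the first
identity.

Since $c$ is bounded and invariant, the same argument applies to
$Z(U)=c\cdot\int X_R\,\rho(0,x)\,dx$, with \eqref{mass} in place of \eqref{mom}.
It gives
\[
\int_{\Sigma_\delta}\int c\cdot j(0,x)\,dx\,d\nu
=\int_{\Sigma_\delta}m\,c\cdot\frac{\xi(T)}T\,d\nu ,
\]
and the third identity follows.

Finally, take $Z(U)=\lambda^{-1}\int\chi_R\,(n\phi)(0,x)\,dx$. By \eqref{equi},
\[
Z(\theta_TU)-Z(U)=\int_0^T\!\!\int\Big(\chi_R\,q
+\nabla\chi_R\cdot\big(\phi v-\lambda^{-1}\dot\xi\,n\phi\big)\Big)dx\,dt+O(T/R^2),
\]
where $\chi_R$ and $\nabla\chi_R$ are evaluated at $x-\xi(t)$. The norm
$\|\nabla\chi_R\|_{L^d}$ does not depend on $R$, and $\nabla\chi_R$ vanishes on
the ball of radius $R$. The components $\phi v$ and $n\phi$ are bounded in
$L^{d/(d-1)}_x$. So the term containing $\nabla\chi_R$ is bounded on
$\Sigma_\delta$ and tends to zero as $R\to\infty$. Integrate over
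$\Sigma_\delta$, and let $R\to\infty$ and then $\delta\to0$. This gives
$\av q=0$. \qed

\end{document}
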